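# Stable Spurious Equilibria of Attraction-Repulsion Functionals with Smooth or Radial Kernels

Claude

*Autonomous unpublished manuscript*

## Abstract

An attraction-repulsion functional with a characteristic kernel, also known as a squared maximum mean discrepancy, has its datum as the only minimizer. We show that its Wasserstein gradient flow need not find this minimizer. No choice of smooth kernel repairs this in dimension $d\ge2$, and no choice of continuous radial kernel does so in dimension $d\ge12$.

For every smooth kernel, an open dense set of data admits an open set of trapped initial measures. For the Gaussian and similar convolution kernels, the pairs of initial measure and datum for which the flow converges are nowhere dense. For every continuous radial kernel in dimension $d\ge12$, including the power kernels, convergence fails for some smooth compactly supported densities. We also obtain local minimizers of the $N$-particle functional whose energy does not vanish as $N\to\infty$. All proofs rest on one polynomial of degree five.

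# 1 Introduction

## 1.1 Problem statement and related work

The halftoning method of [FHS13] represents a picture, viewed as a probability measure $\omega$ on $\mathbb R^d$, by points which are attracted by $\omega$ and repel each other. If both forces come from one symmetric kernel $k$, the energy is, up to a constant,
$$
\mathcal E_\omega[\mu]=\frac12\iint k(x,y)\,\mathrm d(\mu-\omega)(x)\,\mathrm d(\mu-\omega)(y),\qquad
\mathcal E_N(x_1,\dots,x_N)=\mathcal E_\omega\Big[\frac1N\sum_{i=1}^N\delta_{x_i}\Big]. \tag{1}
$$
We call $k$ *characteristic* if $\mathcal E_\omega[\mu]>0$ whenever $\mu\neq\omega$.

For $k(x,y)=-|x-y|^q$ with $1\le q<2$, Hütter [Hüt13] proved that global minimizers of $\mathcal E_N$ converge to $\omega$. A descent method, however, can only be expected to find local minimizers. For many particles it follows the gradient flow
$$
\partial_t\mu_t=\nabla\cdot(\mu_t\nabla\phi_t),\qquad \phi_t(x)=\int k(x,y)\,\mathrm d(\mu_t-\omega)(y). \tag{2}
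$$
Hütter showed that $\mu_t\to\omega$ for $d=q=1$ and left the case $d=1$, $1<q<2$ as a conjecture. The same question in higher dimensions and for other kernels has since become a basic one in generative modeling [AKSG19, CCCF26, RSW26].

Global convergence is known for the Coulomb kernel on the torus [BV23, CCCF26]. For $d\ge2$ that kernel gives infinite energy to point masses, so one would like a kernel which is finite on the diagonal and behaves equally well. The negative examples in the literature use special structure: symmetric configurations [RQS25, Example D.5], saddle points [RSW26], or point masses separated by more than the range of the kernel [BPRF22]. We address the following questions.

- Can the kernel be chosen so that all local minimizers of $\mathcal E_N$ approach $\omega$?
- Can it be chosen so that (2) converges for all smooth densities $\mu_0$ and $\omega$?
- Is convergence at least the generic behavior?

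For large classes of kernels we answer them in the negative.

## 1.2 Overview of the chapters

In Chapter 2 we construct equilibria $\mu^*\ne\omega$ whose mass lies at the bottom of wells of their own potential. At small scales a smooth kernel acts on moments and produces polynomials, as in the flat limit of kernel interpolation [DF02]. We use this to make the potential imitate a prescribed quintic, whatever the kernel is.

Rough radial kernels become smooth after averaging over spheres of codimension two. The threshold $12=2\cdot5+2$ comes from five derivatives in each variable and these two codimensions. The result on $\mathcal E_N$ is Theorem 2.8.

In Chapter 3 we show that these equilibria confine the flow. The main results are the following.

- **Theorem 3.2.** For every smooth kernel in dimension $d\ge2$ and an open dense set of data, the flow fails to converge from an open set of initial measures.
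- **Theorem 3.3.** For kernels such as the Gaussian in dimension $d\ge2$, it fails for an open dense set of pairs $(\mu_0,\omega)$.
- **Theorem 3.4.** For every continuous characteristic radial kernel in dimension $d\ge12$, it fails for some $\mu_0,\omega\in C_c^\infty$. For the energy distance and the Laplace kernel, it fails on an open set of pairs.

The quintic is constructed in Appendix A.

# 2 Variational properties

## 2.1 Preliminary observations

Throughout, $d\geq2$. The space $\mathcal P$ of probability measures carries the narrow topology, and the space $\mathcal P_1$ of those with finite first moment carries the distance $W_1$. We write $\mathbb P_5$ for the real polynomials of degree at most five.

For a continuous *feature map* $\Phi$ with values in a real Hilbert space $H$, put
$$
m(\mu)=\int\Phi\,\mathrm d\mu,\qquad \phi_u(x)=\langle u,\Phi(x)\rangle\quad(u\in H).
$$
The associated energy is $\mathcal E_\omega[\mu]=\frac12\|m(\mu-\omega)\|^2$, and the potential in (2) is $\phi_{m(\mu_t-\omega)}$ up to a constant. Complex $L^2$ spaces are regarded as real Hilbert spaces. We consider three classes of kernels.

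**(A) Smooth kernels.** Here $k(x,y)=\langle\Phi(x),\Phi(y)\rangle$ is characteristic, $\Phi\in C^\infty(\mathbb R^d,H)$, and $\Phi,D\Phi,D^2\Phi$ are bounded. No translation or rotation invariance is assumed.

**(B) Regular convolution kernels.** Here $k(x,y)=K(x-y)$ with $K(x)=\int e^{ix\cdot\xi}w(\xi)\,\mathrm d\xi$. The weight $w\ge0$ is even, is bounded below by a positive constant near $0$, and satisfies $\int(1+|\xi|^{10})w\,\mathrm d\xi<\infty$. The feature map $\Phi(x)=e^{-ix\cdot\xi}\in L^2(w)$ is $C^5$ with bounded derivatives. Gaussian and inverse multiquadric kernels are examples.

**(C) Radial kernels.** Here, as in the Fourier representation of [Hüt13],
$$
\mathcal E_\omega[\mu]=\frac12\int|\hat\mu-\hat\omega|^2\,\mathrm d\Lambda ,
$$
where $\Lambda$ is a rotation invariant measure on $\mathbb R^d\setminus\{0\}$ with full support and
$$
\int_{|\xi|\le1}|\xi|^2\,\mathrm d\Lambda+\int_{|\xi|>1}|\xi|^{12-d}\,\mathrm d\Lambda<\infty. \tag{3}
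$$
The potential of $\rho=\mu-\omega$ is the distribution $\int e^{ix\cdot\xi}\hat\rho(\xi)\,\mathrm d\Lambda(\xi)$, up to a constant.

If $\Lambda(\{|\xi|>1\})<\infty$, we call the kernel *continuous*. It is then given by $K(x)=\int(\cos x\cdot\xi-1)\,\mathrm d\Lambda$ and has the feature map $\Phi(x)=e^{-ix\cdot\xi}-1\in L^2(\Lambda)$. This map is uniformly continuous, so $m$ is continuous on $\mathcal P_1$.

By the Lévy–Khintchine formula, every continuous radial conditionally positive definite kernel has this form, up to a term $c_0-c_1|x|^2$ with $c_1\geq0$. If the kernel is characteristic, then $\Lambda$ has full support. The extra term only appends $\sqrt{2c_1}\,x$ to $\Phi$. This component integrates to zero against even measures and changes nothing below, so we omit it.

Thus **for $d\ge12$, class (C) contains every continuous characteristic radial kernel.** Examples are $-|x|^q$ for $0<q<2$, the Laplace kernel $e^{-|x|}$, and all Matérn kernels.

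**Definition 2.1 (Wells and traps).** Let $\phi_u$ be bounded. A *well* of $\phi_u$ is a nonzero function $\chi\in C_c^\infty(\mathbb R^d,[0,1])$, with support $W$, such that:

- $\phi_u$ is $C^1$ near $W$;
- $\chi=1$ near the *bottom* $\operatorname{argmin}_W\phi_u$;
- for some $\gamma>0$,
$$
\nabla\chi\cdot\nabla\phi_u\le-\gamma|\nabla\chi| . \tag{4}
$$

A pair $(\mu^*,\omega^*)$ of compactly supported probability measures is a *trap* if $\mu^*$ is concentrated on the bottoms of finitely many disjointly supported wells of $\phi_u$, where $u=m(\mu^*-\omega^*)$.

By (4), a trap has $u\ne0$, so its energy is positive. A nondegenerate local minimum of a $C^2$ potential is the bottom of an arbitrarily small well: take a radially nonincreasing cutoff. Positivity of the Hessian as a stability condition for atomic equilibria is familiar from [FR10], and an analogous condition for spherical shells from [BCLR13].

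**Lemma 2.2 (A quintic with many minima).** *There are $P\in\mathbb P_5$ and nondegenerate local minima $s_1,\dots,s_L\in\mathbb R^d$ of $P$ such that no nonzero nonnegative element of $\mathbb P_5$ vanishes at all $s_i$.*

The proof is in Appendix A. The lemma is false for $d=1$, where a quintic has at most two local minima. We use it through the classical duality between nonnegative polynomials and quadrature formulas.

**Lemma 2.3 (Quadrature).** *There are real numbers $\sigma_1,\dots,\sigma_L$ and a probability measure $\tau$ with finite support $Z$ such that no nonzero element of $\mathbb P_5$ vanishes on $Z$, and*
$$
\int f\,\mathrm d\tau=\sum_{i=1}^L\sigma_if(s_i)\qquad\text{for all } f\in\mathbb P_5.
$$

*Proof.* Let $V\subset\mathbb P_5$ consist of the polynomials vanishing at all $s_i$. The convex cone generated by the point evaluations is all of $V^*$. Otherwise it would lie in a closed half-space, which gives a nonzero nonnegative element of $V$.

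Choose a finite set $Z_0$ on which no nonzero element of $\mathbb P_5$ vanishes. On $V$, the functional $-\sum_{z\in Z_0}\delta_z$ equals a finitely supported nonnegative measure $\tau'$. Hence $\tau'+\sum_{z\in Z_0}\delta_z$ annihilates $V$, so on $\mathbb P_5$ it is a linear combination of the $\delta_{s_i}$. Normalize its mass. ∎

## 2.2 Construction of equilibria

For distinct points $z_1,\dots,z_M$, define the linear map
$$
Ja=\sum_{j=1}^M\ \sum_{1\le|\alpha|\le5}a_{j\alpha}\,\partial^\alpha\Phi(z_j).
$$
Its adjoint is $J^*u=(\partial^\alpha\phi_u(z_j))_{j,\alpha}$. In the next proposition, $\Pi$ will be the identity except in the proof of Theorem 3.3.

**Proposition 2.4 (Prescribing the potential).** *Let $\Phi$ be $C^5$ near the $z_j$, and let $\nu=\sum_jp_j\delta_{z_j}\in\mathcal P$ with all $p_j>0$. Let $\Pi$ be the nearest point projection onto a closed convex cone in $H$, and assume that $\Pi Ja\ne0$ for $a\neq0$.*

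*Then there are finitely supported $\mu^*,\omega^*\in\mathcal P$, arbitrarily close to $\nu$ in $W_\infty$, such that every atom of $\mu^*$ is a nondegenerate local minimum of $\phi_u$, where $u=\Pi\, m(\mu^*-\omega^*)$.*

*Proof.* *1. Moving the nodes.* For $|\alpha|\le5$, choose signed measures $e_\alpha$ on $Z$ dual to the basis $y^\beta/\beta!$ of $\mathbb P_5$. Let $B_i$ be small disjoint closed balls centered at the $s_i$, on which $D^2P>0$, and let $B=\prod_iB_i$. For $\mathbf y=(y_1,\dots,y_L)\in B$, put
$$
\upsilon_{\mathbf y}=\frac1L\sum_i\delta_{y_i},\qquad
\sigma_{\mathbf y}=\sum_i\sigma_i\delta_{y_i},\qquad
\tau_{\mathbf y}=\tau+\sum_{|\alpha|\le5}\Big(\int\frac{y^\alpha}{\alpha!}\,\mathrm d(\sigma_{\mathbf y}-\tau)\Big)e_\alpha .
$$
Then $\sigma_{\mathbf y}$ and $\tau_{\mathbf y}$ have mass one and agree on $\mathbb P_5$. By Lemma 2.3, we can shrink the balls so that $\tau_{\mathbf y}\ge\tau/2$ for all $\mathbf y\in B$.

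Every function sufficiently $C^2$-close to $P$ on $B_i$ has exactly one critical point there. This point is an interior nondegenerate minimum and depends continuously on the function.

*2. Constants.* The projection $\Pi$ is positively homogeneous and $1$-Lipschitz, and $\langle h,\Pi h\rangle=\|\Pi h\|^2$. Hence there is $c>0$ with
$$
a\cdot J^*\Pi Ja\ge c|a|^2. \tag{5}
$$
For $0<\varepsilon\le1$, let $b_\varepsilon=(\varepsilon^{5-|\alpha|}\partial^\alpha P(0))_{j,\alpha}$, so that $|b_\varepsilon|\le|b_1|$. Fix $R>|b_1|/c$, and then fix $\kappa$ with $\kappa\tau/2\ge R\sum_\alpha|e_\alpha|$.

*3. A family of measures.* For $|a|\le R$ and $\mathbf y_1,\dots,\mathbf y_M\in B$, set
$$
\begin{aligned}
\mu_j&=(p_j-\varepsilon\kappa)\upsilon_{\mathbf y_j}+\varepsilon\kappa\,\sigma_{\mathbf y_j},\\
\omega_j&=(p_j-\varepsilon\kappa)\upsilon_{\mathbf y_j}+\varepsilon\kappa\,\tau_{\mathbf y_j}-\sum_{1\le|\alpha|\le5}\varepsilon^{6-|\alpha|}a_{j\alpha}e_\alpha .
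\end{aligned}
$$
For small $\varepsilon$ these are nonnegative measures of mass $p_j$. Push them forward by $y\mapsto z_j+\varepsilon y$ and sum over $j$. This gives $\mu,\omega\in\mathcal P$ at $W_\infty$-distance $O(\varepsilon)$ from $\nu$.

The measure $\mu_j-\omega_j$ has mass zero and total variation $O(\varepsilon)$. Its integral of $y^\alpha/\alpha!$ is $\varepsilon^{6-|\alpha|}a_{j\alpha}$. Taylor's formula therefore gives $m(\mu-\omega)=\varepsilon^6(Ja+o(1))$, and so
$$
v:=\varepsilon^{-6}\,\Pi\,m(\mu-\omega)=\Pi Ja+o(1)\qquad(\varepsilon\to0), \tag{6}
$$
uniformly in the parameters. For fixed $\varepsilon$, the vector $v$ depends continuously on them.

*4. Fixed point.* Define
$$
Q_j(y)=P(y)+\varepsilon^{-5}\Big(\phi_v(z_j+\varepsilon y)-\sum_{|\alpha|\le5}\partial^\alpha\phi_v(z_j)\frac{(\varepsilon y)^\alpha}{\alpha!}\Big).
$$
Since $v$ is bounded and $\Phi$ is $C^5$, we have $Q_j\to P$ in $C^2_{\rm loc}$, uniformly in the parameters. For small $\varepsilon$, let $\mathbf y_j'\in B$ be the tuple of critical points of $Q_j$ from Step 1. Let $a'$ be the nearest point to $a-(J^*v-b_\varepsilon)$ in the ball $\{|a|\le R\}$.

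The map $(a,(\mathbf y_j))\mapsto(a',(\mathbf y'_j))$ is continuous from $\{|a|\le R\}\times B^M$ to itself. By Brouwer's theorem it has a fixed point.

At the fixed point, either $J^*v=b_\varepsilon$, or $|a|=R$ and $J^*v-b_\varepsilon=-ta$ for some $t>0$. The second case is impossible for small $\varepsilon$, because (5) and (6) would give
$$
a\cdot(J^*v-b_\varepsilon)\ge cR^2-R|b_1|-o(1)>0 .
$$
Thus $J^*v=b_\varepsilon$. This says that $\varepsilon^{-5}\phi_v(z_j+\varepsilon y)$ and $Q_j(y)$ differ by a constant. Since $\mathbf y_j=\mathbf y_j'$, the atoms of $\mu$ are nondegenerate local minima of $\phi_v$, and hence of $\phi_u=\varepsilon^6\phi_v$. ∎

## 2.3 Smooth kernels

**Proposition 2.5 (Traps near every measure).** *For a kernel of class (A) and any $\nu\in\mathcal P$, every neighborhood of $(\nu,\nu)$ contains a trap.*

*Proof.* Finitely supported measures are dense. By Proposition 2.4, it therefore suffices to choose points $z_j$ in given nonempty open sets so that $J$ is injective. By induction on $j$, this follows from the next claim.

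*Let $H_0\subset H$ be finite-dimensional and $O$ a nonempty open set. Then for some $z\in O$, the vectors $\partial^\alpha\Phi(z)$ with $1\le|\alpha|\le5$ are linearly independent modulo $H_0$.*

Suppose not. Near a point of $O$ where their rank modulo $H_0$ is maximal, one of them is a combination of the others modulo $H_0$, with smooth coefficients. On some ball we thus obtain a differential operator $\mathcal L$ with smooth coefficients, nonzero at every point, such that $\mathcal L1=0$ and $\mathcal L\Phi\in H_0$.

For every test function $f$ on this ball, $\rho=\mathcal L^*f$ has integral zero and $m(\rho)\in H_0$. Taking disjoint supports shows that these $\rho$ form an infinite-dimensional space. Hence $m(\rho)=0$ for some $\rho\ne0$. The normalized positive and negative parts of $\rho$ contradict the assumption that $k$ is characteristic. ∎

## 2.4 Radial kernels

Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1}$ and $\pi(x)=(|x_1|,|x'|)$. For $z\in U=(0,\infty)^2$, let $o_z$ be the uniform probability measure on $\pi^{-1}(z)$. A measure $\rho$ with compact support in $U$ has the *lift* $\rho^\uparrow=\int o_z\,\mathrm d\rho(z)$. Fix $z_0=(1,1)$ and put $\Psi(z)=\hat o_z-\hat o_{z_0}$.

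**Lemma 2.6 (Reduction to the plane).** *For a kernel of class (C), the following hold.*

*(i) $\Psi\in C^5(U,L^2(\Lambda))$.*

*(ii) The vectors $\partial^\alpha\Psi(z_0)$ with $1\le|\alpha|\le5$ are linearly independent.*

*(iii) Let $\rho$ have mass zero and compact support in $U$, and put $h=\int\Psi\,\mathrm d\rho$. Then $\rho^\uparrow$ has energy $\frac12\|h\|^2$. On $\pi^{-1}(U)$ its potential is $\langle h,\Psi\circ\pi\rangle$, up to a constant.*

*Proof.* *Ad (i).* We have $\hat o_{(r,s)}(\xi)=\cos(r\xi_1)\,j(s|\xi'|)$, where $j$ is the radial profile of the Fourier transform of the uniform measure on $S^{d-2}$. By the standard Bessel asymptotics, $j$ and each of its derivatives are $O((1+t)^{-(d-2)/2})$. For $|\alpha|\le5$ it follows that, locally uniformly in $z\in U$,
$$
|\partial^\alpha\Psi(z)(\xi)|^2\le C\begin{cases}|\xi|^2,&|\xi|\le1,\\ |\xi|^{10}\,|\xi'|^{2-d},&|\xi|>1.\end{cases}
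$$
On a sphere centered at the origin, $|\xi'|=|\xi|\sin\vartheta$, and the polar angle $\vartheta$ has density proportional to $\sin^{d-2}\vartheta$. The spherical mean of the second bound is therefore $C|\xi|^{12-d}$. Now (3) and dominated convergence give (i).

*Ad (ii).* Since $\Lambda$ has full support, a linear relation in $L^2(\Lambda)$ holds for all $\xi$. The corresponding combination of the distributions $\partial_z^\alpha o_z|_{z=z_0}$ then vanishes. Testing it against $f\circ\pi$ with $f\in C_c^\infty(U)$ shows that all coefficients are zero.

*Ad (iii).* The function $h$ is the Fourier transform of $\rho^\uparrow$, which gives the energy. Since $\rho^\uparrow$ is even and has mass zero, $h=O(|\xi|^2)$ at the origin. The potential is invariant under $O(1)\times O(d-1)$, so it is determined by testing against lifts of test functions on $U$. By Fubini's theorem it equals $\int h\,\hat o_{\pi(x)}\,\mathrm d\Lambda$. This integral converges absolutely by the bounds above. ∎

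Fix $\zeta\in C_c^\infty(U)$ equal to one on an open neighborhood $U_0$ of $z_0$. We call $\zeta\Psi$ the *planar feature map*.

**Proposition 2.7 (Traps for radial kernels).** *The planar feature map has a trap whose atoms and wells lie in $U_0$. If the kernel is continuous, the lift of this trap is a trap in $\mathbb R^d$.*

*Proof.* The first statement is Proposition 2.4 in dimension two, with $\nu=\delta_{z_0}$.

For a continuous kernel, the function $h$ of Lemma 2.6(iii) lies in $L^1(\Lambda)$, so the potential of the lift is bounded. On $\pi^{-1}(U)$ we have
$$
\nabla(f_1\circ\pi)\cdot\nabla(f_2\circ\pi)=(\nabla f_1\cdot\nabla f_2)\circ\pi . \tag{7}
$$
Hence each planar well $\chi$ gives a well $\chi\circ\pi$, whose bottom is the preimage of the planar bottom. ∎

## 2.5 Local minimizers of the particle functional

In both cases below, $\inf\mathcal E_N\to0$ by the continuity of $m$. This consistency does not extend to local minimizers.

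**Theorem 2.8 (Inconsistency of local minimizers).** *Consider the data $\omega$ for which there is $c>0$ such that, for all large $N$, the functional $\mathcal E_N$ has a local minimizer with value at least $c$.*

*(i) For a kernel of class (A), they contain an open dense subset of $\mathcal P$.*

*(ii) For a continuous kernel of class (C), they contain a nonempty open subset of $\mathcal P_1$.*

*Proof.* By Propositions 2.5 and 2.7, it suffices to fix a trap $(\mu^*,\omega^*)$ and treat all $\omega$ for which $\eta=\|m(\omega-\omega^*)\|$ is small. Let $u=m(\mu^*-\omega^*)$, let $W_i$ be the supports of the wells, and put $\ell_i=\min_{W_i}\phi_u$. By compactness, there is $\gamma'>0$ with $\phi_u\ge\ell_i+\gamma'$ on each $\partial W_i$.

Choose $N$-point empirical measures on the bottoms which converge to $\mu^*$. Let $N_i$ be the number of their points in $W_i$. Minimize $\mathcal E_N$ over the compact set of configurations with $N_i$ points in each $W_i$. On this set, with $h=m(\mu-\omega)$,
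$$
\mathcal E_\omega[\mu]=\frac12\|h-u\|^2+\sum_i\int_{W_i}(\phi_u-\ell_i)\,\mathrm d\mu+\text{const}.
$$
Comparison with the chosen empirical measures shows that the minimizer satisfies $\|h-u\|\le\eta+o(1)$. For small $\eta$ and large $N$, its energy is therefore at least $\|u\|^2/8$, and $|\phi_h-\phi_u|\le\gamma'/4$ on all $W_i$.

Suppose one of its particles lies at $x\in\partial W_i$. Moving it to a point $y$ of the bottom changes the energy by
$$
\frac{\phi_h(y)-\phi_h(x)}N+\frac{\|\Phi(y)-\Phi(x)\|^2}{2N^2}\le-\frac{\gamma'}{2N}+\frac C{N^2}.
$$
This is negative for large $N$, a contradiction. So all particles are interior, and the configuration is a local minimizer on $(\mathbb R^d)^N$. ∎

## 2.6 Conclusion

A trap is not a local minimizer of $\mathcal E_\omega$ in the narrow or the $W_2$ topology, since the energy decreases along the segment from $\mu^*$ to $\omega^*$. That segment makes mass jump over the walls of the wells. We show next that the gradient flow cannot do this.

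# 3 Gradient flow

## 3.1 Previously known results

By a *solution* of (2) we mean a narrowly continuous distributional solution on $[0,\infty)$ with nonincreasing energy. It *misses* its datum if $\inf_t\mathcal E_\omega[\mu_t]>0$ and $\omega$ is not a narrow limit point of $\mu_t$.

If $\Phi,D\Phi,D^2\Phi$ are bounded, the standard theory [Dob79] applies. There is a unique solution, it is transported by its velocity field, and $\mu_T$ depends narrowly continuously on $(\mu_0,\omega)$. In this case the energy is narrowly continuous, so a positive lower bound on it already implies that the solution misses $\omega$.

For $K=-|x|^q$ with $0<q<2$, Rosenzweig, Slepčev and Wang prove well-posedness for bounded densities with finite first moment [RSW26, Theorem 1.2]. For $d\ge4$, among other cases, they show that an absolutely continuous equilibrium equals $\omega$, provided both have finite $q$th moment [RSW26, Theorem 1.4]. They deduce convergence under time-uniform moment and $L^p$ bounds, and ask whether these bounds hold along the flow. Theorem 3.4 gives a negative answer for $d\ge12$.

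Conditional convergence for smooth kernels is proved in [AKSG19]. For Sobolev kernels smoother than the Coulomb kernel, [CCCF26] proves convergence near smooth positive data on the torus and suggests that a locality assumption may be necessary. For the Gaussian kernel on the line, with free particle weights, [LKS26] shows that all local minimizers become accurate as $N\to\infty$.

## 3.2 A Lyapunov functional

Let $\chi_i$ be finitely many wells of a bounded potential $\phi_u$, with disjoint supports $W_i$ and a common constant $\gamma$. Put
$$
\lambda_i=\min_{W_i}\phi_u-\inf\phi_u\ge0,\qquad g=\phi_u-\inf\phi_u-\sum_i\lambda_i\chi_i .
$$
Then $g\ge0$, and $g$ vanishes on the bottoms. For nonnegative measures $\mu,\omega$ of equal mass, define
$$
\mathcal D(\mu,\omega)=\frac12\|m(\mu-\omega)-u\|^2+\int g\,\mathrm d\mu .
$$
If $u$ and the wells come from a trap, then $\mathcal D$ vanishes at that trap. Expanding the square gives
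$$
\mathcal D(\mu,\omega)=\mathcal E_\omega[\mu]-\sum_i\lambda_i\int\chi_i\,\mathrm d\mu+C(\omega). \tag{8}
$$

**Lemma 3.1 (Confinement).** *Fix $\omega$, $0<\beta\le\|u\|/2$ and $\theta\in\mathbb R$. Let $\mathcal U$ be the set of $\mu$ with*
$$
\mathcal D(\mu,\omega)<\beta^2/2,\qquad \sum_i\int\chi_i\,\mathrm d\mu>\theta .
$$
*Assume that every $\mu\in\mathcal U$ satisfies*
$$
|\nabla\phi_{m(\mu-\omega)}-\nabla\phi_u|\le\gamma\quad\text{on }\textstyle\bigcup_iW_i . \tag{9}
$$
*Then along every solution starting in $\mathcal U$, each $\int\chi_i\,\mathrm d\mu_t$ is nondecreasing and $\mathcal D(\mu_t,\omega)$ is nonincreasing. The solution misses $\omega$.*

*Proof.* The functions $q_i(t)=\int\chi_i\,\mathrm d\mu_t$ are continuous. On any time interval where $\mu_t\in\mathcal U$, (4) and (9) give
$$
q_i'(t)=-\int\nabla\chi_i\cdot\nabla\phi_t\,\mathrm d\mu_t\ge0 .
$$
Suppose that $q_i\ge q_i(0)$ on $[0,T]$ for all $i$. By (8), the monotonicity of the energy and the continuity of the $q_i$, both strict inequalities defining $\mathcal U$ hold on a longer interval. The $q_i$ are then nondecreasing there. By continuation they are nondecreasing for all times, and (8) shows that $\mathcal D$ is nonincreasing.

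In particular, $\|m(\mu_t-\omega)-u\|\le\|u\|/2$ for all $t$. Hence
$$
\mathcal E_\omega[\mu_t]\ge\|u\|^2/8,\qquad \int\phi_u\,\mathrm d(\mu_t-\omega)\ge\|u\|^2/2 .
$$
Since $\phi_u$ is bounded and continuous, $\omega$ is not a narrow limit point. ∎

If $\Phi,D\Phi,D^2\Phi$ are bounded, (9) holds automatically with
$$
\theta=-1,\qquad\beta=\min\{\|u\|/2,\ \gamma/\|D\Phi\|_\infty\}. \tag{10}
$$
In that case $\{\mathcal D<\beta^2/2\}$ is a narrowly open set of pairs whose solutions miss their data.

## 3.3 Asymptotic behavior

### 3.3.1 Smooth kernels

For kernels of class (A) or (B), let $\mathcal F$ be the interior in $\mathcal P\times\mathcal P$ of the set of pairs $(\mu_0,\omega)$ whose solution misses $\omega$. Every nonempty open subset of $\mathcal P$ contains smooth positive densities, Gaussian mixtures, and $N$-point empirical measures for all large $N$. The following results therefore apply within each of these classes.

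**Theorem 3.2 (Failure for every smooth kernel).** *Let the kernel be of class (A). For an open dense set of data $\omega$, there is a nonempty open set of initial measures whose solutions miss $\omega$. For a dense $G_\delta$ set of data, every neighborhood of $\omega$ contains such an open set.*

*Proof.* By Lemma 3.1 and (10), $\mathcal F$ contains every trap. Fix a complete metric for $\mathcal P$. Let $\mathcal O_n$ be the set of $\omega$ for which $(\mu_0,\omega)\in\mathcal F$ for some $\mu_0$ at distance less than $1/n$ from $\omega$. This set is open, and it is dense by Proposition 2.5. The first claim holds on $\mathcal O_1$. The second holds on $\bigcap_n\mathcal O_n$, which is dense by Baire's theorem. ∎

### 3.3.2 Convolution kernels

We now perturb an arbitrary convergent pair by adding a small trap far away. The remaining mass must gain no energy by moving toward this trap. We ensure this by making its potential nonnegative.

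**Theorem 3.3 (Generic non-convergence).** *For a kernel of class (B), the set $\mathcal F$ is open and dense in $\mathcal P\times\mathcal P$. In particular, the pairs $(\mu_0,\omega)$ for which $\mu_t\to\omega$ are nowhere dense.*

*Proof.* *1. A nonnegative potential.* Let $\mathcal C$ be the closed convex cone generated by the vectors $\Phi(x)$. Let $\Pi$ be the projection onto its dual cone $\{u:\phi_u\ge0\}$. By Moreau's decomposition,
$$
\Pi h-h\in\mathcal C,\qquad\langle\Pi h-h,\Pi h\rangle=0\qquad(h\in H). \tag{11}
$$

Take $M=1$ and $z_1=0$, and suppose that $\Pi Ja=0$. Then $-Ja\in\mathcal C$, so $\sum_\alpha a_\alpha\partial^\alpha\phi_u(0)\le0$ whenever $\phi_u\ge0$. Real Schwartz functions $f$ with Fourier support in a fixed small ball around $0$ realize every Taylor polynomial of degree five at $0$. By the lower bound on $w$, their squares are of the form $\phi_u$. With $f(0)=1$, the derivatives of $f^2$ at $0$ of orders one to five are arbitrary. Hence $a=0$.

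Proposition 2.4 now gives $\mu^*,\omega^*$ and $u=\Pi\,m(\mu^*-\omega^*)$ such that $\phi_u\ge0$ has wells at the atoms of $\mu^*$. By the Riemann–Lebesgue lemma, $\phi_u$ vanishes at infinity. So $\inf\phi_u=0$ and $0\le g\le\phi_u$. Let $\beta$ be as in (10).

*2. Realization by measures.* By (11), the vector $n=u-m(\mu^*-\omega^*)$ can be approximated by $m(\nu)$, with $\nu$ a finite nonnegative measure. Then $\int g\,\mathrm d\nu\le\langle u,m(\nu)\rangle$ is arbitrarily small, because $\langle u,n\rangle=0$.

Let $\nu'$ have the same mass as $\nu$ and be uniform on a large ball. By dominated convergence, $\|m(\nu')\|\to0$ as its radius grows. We can thus arrange that $\tilde\mu_0=\mu^*+\nu$ and $\tilde\omega=\omega^*+\nu'$ satisfy
$$
\mathcal D_0:=\mathcal D(\tilde\mu_0,\tilde\omega)<\beta^2/2 .
$$
Multiplying $u,\tilde\mu_0,\tilde\omega$ by $t>0$ multiplies $g,\gamma,\beta$ by $t$ and $\mathcal D_0$ by $t^2$. So we may give $\tilde\mu_0$ and $\tilde\omega$ any prescribed common mass $\eta\in(0,1)$. By Lemma 3.1, their solution satisfies $\mathcal D(\tilde\mu_t,\tilde\omega)\le\mathcal D_0$ for all $t$.

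*3. Superposition.* Let $(\mu_0,\omega)$ be a pair with $\mathcal E_\omega[\mu_t]\to0$. Then $\bar\mu_t=(1-\eta)\mu_{(1-\eta)t}$ is a solution with datum $\bar\omega=(1-\eta)\omega$, and $r_t=\|m(\bar\mu_t-\bar\omega)\|\to0$. Fix $T$ such that
$$
\mathcal D_0+\beta r_T+r_T^2/2<\beta^2/2 .
$$

Let a superscript $y$ denote translation by $y\in\mathbb R^d$. Let $\varrho_t$ be the solution with initial measure $\tilde\mu_0+\bar\mu_0^y$ and datum $\tilde\omega+\bar\omega^y$. Let $e(t)$ be the mean distance between its trajectories and the corresponding trajectories of the two separate solutions $\tilde\mu_t$ and $\bar\mu_t^y$. Since $\nabla K$ is Lipschitz,
$$
e(t)\le\int_0^t\Big(Ce(s)+2\iint|\nabla K(x-x'-y)|\,\mathrm d(\tilde\mu_s+\tilde\omega)(x)\,\mathrm d(\bar\mu_s+\bar\omega)(x')\Big)\mathrm ds .
$$
The function $\nabla K$ is bounded and vanishes at infinity. Dominated convergence and Gronwall's lemma give $e(T)\to0$ as $|y|\to\infty$.

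Both $\Phi$ and $g$ are Lipschitz, $g$ vanishes at infinity, and $\|m(\cdot)\|$ is translation invariant. Therefore
$$
\limsup_{|y|\to\infty}\mathcal D(\varrho_T,\tilde\omega+\bar\omega^y)\le\mathcal D_0+\beta r_T+r_T^2/2<\beta^2/2 .
$$
Fix a large $y$. By continuous dependence, $\mathcal D<\beta^2/2$ at time $T$ for all nearby pairs as well. By Lemma 3.1, the superposed pair belongs to $\mathcal F$. Its translate by $-y$ also belongs to $\mathcal F$, and differs from $(\mu_0,\omega)$ only in a fraction $\eta$ of the mass.

*4. Density.* Since $\eta$ was arbitrary, every pair whose energy tends to zero lies in the closure of $\mathcal F$. An open set containing no such pair is contained in $\mathcal F$. Hence $\mathcal F$ meets every nonempty open set. ∎

### 3.3.3 Radial kernels

For a Lipschitz kernel we read $\nabla\phi_t$ as $(\nabla K)*(\mu_t-\omega)$, with $\nabla K(0)=0$.

**Theorem 3.4 (Failure for radial kernels).** *Let the kernel be of class (C), for instance any continuous characteristic radial kernel in dimension $d\ge12$.*

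*(i) There are probability densities $\mu_0,\omega\in C_c^\infty(\mathbb R^d)$ with a global classical solution of (2) which stays in a fixed compact set and misses $\omega$.*

*(ii) Suppose that $d\geq3$ and that $K$ is Lipschitz and $C^1$ away from the origin. Then there is a nonempty open set of pairs in $\mathcal P_1\times\mathcal P_1$ for which every solution misses its datum.*

*Proof.* *Ad (i).* Mollify the planar trap of Proposition 2.7. This gives smooth densities supported in $U_0$ with $\mathcal D<\beta^2/2$ and $\sum_i\int\chi_i\,\mathrm d\mu_0=1$, where $\beta$ is as in (10). By Lemma 3.1, the solution for the planar feature map misses its datum and remains supported in the wells, where $\zeta=1$.

By Lemma 2.6(iii) and (7), its lift solves (2) and has the same energy. The lifted datum is not a narrow limit point, as one sees by pushing forward with $\pi$. The lifted initial measure and datum have smooth compactly supported densities. Near the support, the velocity is continuous in time with values in $C^4$. Hence the solution is classical.

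*Ad (ii).* Let $(\mu^*,\omega^*)$ be the lifted trap. We claim that for small $\beta$, condition (9) holds with $\theta=1-\beta$ whenever $W_1(\omega,\omega^*)<\beta$.

Otherwise there are pairs $(\mu_n,\omega_n)$ violating (9) such that
$$
W_1(\omega_n,\omega^*)\to0,\qquad\mathcal D(\mu_n,\omega_n)\to0,\qquad\sum_i\int\chi_i\,\mathrm d\mu_n\to1 .
$$
The last condition makes $(\mu_n)$ tight. The first two give $\hat\mu_n-\hat\mu^*\to0$ in $L^2(\Lambda)$. By Fatou's lemma and the full support of $\Lambda$, every narrow limit point of $(\mu_n)$ is $\mu^*$.

The measures $\mu^*$ and $\omega^*$ have no atoms, since $d\geq3$. The function $\nabla K$ is bounded and continuous away from $0$. Consequently, whenever $x_n\to x$,
$$
(\nabla K)*(\mu_n-\omega_n)(x_n)\to(\nabla K)*(\mu^*-\omega^*)(x)=\nabla\phi_u(x).
$$
This is uniform convergence on compact sets, which contradicts the failure of (9).

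Lemma 3.1 therefore applies to all pairs with
$$
W_1(\omega,\omega^*)<\beta,\qquad\mathcal D(\mu_0,\omega)<\beta^2/2,\qquad\sum_i\int\chi_i\,\mathrm d\mu_0>1-\beta .
$$
They form an open neighborhood of the trap. ∎

## 3.4 Conclusion

A radial kernel whose flow converges for all smooth compactly supported densities must satisfy $\int_{|\xi|>1}|\xi|^{12-d}\,\mathrm d\Lambda=\infty$. In dimension $d\ge12$ it must therefore give infinite energy to point masses. Even the singular kernels $|x|^{-r}$ with $0<r<d-12$ are too regular.

We do not claim that the number $12$ is optimal. The results do not cover $d=1$, nor rough kernels such as $-|x|$ in dimensions up to $11$. The limiting energies are positive but may be small. Genericity refers to the narrow topology, which allows strongly peaked densities and small amounts of distant mass, so convergence for particular well-behaved data is not excluded.

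# Appendix A Proof of Lemma 2.2

A nonzero nonnegative element of $\mathbb P_5$ has degree at most four. We argue by induction on $d$.

*1. The plane.* In polar coordinates, let
$$
P=(r^2-1)^2+\varepsilon(r^2-1)\,r^3\cos3\vartheta .
$$
This is a quintic, since $r^3\cos3\vartheta=\operatorname{Re}(y_1+iy_2)^3$. On the six rays $\cos3\vartheta=\pm1$ we have $\partial_\vartheta P=\partial_r\partial_\vartheta P=0$.

For small $\varepsilon>0$, the implicit function theorem gives a nondegenerate minimum along each ray, at $r_\pm=1\mp\varepsilon/4+O(\varepsilon^2)$. At these points,
$$
\partial_\vartheta^2P=\mp9\varepsilon(r_\pm^2-1)r_\pm^3=\tfrac92\varepsilon^2+O(\varepsilon^3)>0 .
$$
So they are six nondegenerate local minima, and $r_+\ne r_-$.

Suppose that a nonzero nonnegative polynomial $f$ of degree at most four vanishes at them. Averaging over the dihedral group of order six which preserves $P$, we may assume that
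$$
f=c_0+c_2r^2+c_3r^3\cos3\vartheta+c_4r^4 .
$$
Its restriction to the first axis is nonnegative and vanishes at $r_+$ and $-r_-$. Hence
$$
c_0+c_2t^2+c_3t^3+c_4t^4=c_4(t-r_+)^2(t+r_-)^2 .
$$
The coefficient of $t$ on the right is $2c_4r_+r_-(r_+-r_-)$. Thus $c_4=0$, and then $f=0$, a contradiction.

*2. Adding a variable.* Let $P$ and $s_1,\dots,s_L$ be given in $\mathbb R^d$. On $\mathbb R^d\times\mathbb R$, consider the quintic
$$
\tilde P(y,t)=P(y)+(t+1)^2(t-1)\big(t-1+\varepsilon|y|^2\big).
$$
For small $\varepsilon>0$, it has nondegenerate local minima at the points $(s_i,-1)$. By the implicit function theorem, it has further ones at
$$
\tilde s_i=\Big(s_i+O(\varepsilon),\ 1-\tfrac\varepsilon2|s_i|^2+O(\varepsilon^2)\Big).
$$

For small $\varepsilon$, the $\tilde s_i$ lie in no hyperplane. Indeed, after the affine change $t\mapsto2(1-t)/\varepsilon$, they converge to the points $(s_i,|s_i|^2)$. If these lay in a hyperplane, a nonzero polynomial of degree at most two would vanish at all $s_i$. Its square would contradict the induction hypothesis.

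Let $f\ge0$ have degree at most four and vanish at all $2L$ minima. The induction hypothesis gives $f(\cdot,-1)=0$. By nonnegativity, $f=(t+1)^2f_1$, where $f_1\ge0$ has degree at most two and vanishes at all $\tilde s_i$. The zeros of a nonzero nonnegative polynomial of degree at most two lie in a hyperplane. Hence $f_1=0$. ∎
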